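\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\toP}{\overset{\mathrm{P}}{\longrightarrow}}

\begin{document}

\begin{center}
{\Large\textbf{The Invariant Distribution of Random Markov Matrices without Moment Assumptions}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
Let $\pi_n$ be the invariant distribution of the Markov matrix obtained by normalizing the rows of an $n\times n$ array of i.i.d.\ copies of a non-negative random variable $Y$. We prove that $\pi_n$ is almost surely asymptotically uniform in total variation if and only if $E(Y\wedge x)$ is slowly varying. It is almost surely asymptotically uniform entry by entry if and only if $EY^2<\infty$, and this is also the exact condition for the continuous time model with arbitrary vertex weights. These results answer questions of Calvert, den Hollander and Randall. We also determine when the empirical distribution of the numbers $n\pi_n(j)$ converges. The main tool is an inequality for matrices with i.i.d.\ exchangeable rows: up to absolute constants, the mean distance of the invariant distribution from the uniform one equals the mean deviation of a column sum from one.

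\textit{Keywords:} Random Markov matrices; invariant distribution; self-normalized sums; relative stability.

\textit{AMS Subject Classification:} MSC 60B20; MSC 60J10; MSC 60F15.
\end{abstract}

\section{Introduction}

Let $Y$ be a non-negative, non-degenerate random variable and let $\{Y_{ij}:i,j\geq1\}$ be an infinite array of independent copies of it. Consider the $n\times n$ Markov matrix with entries
\begin{equation}\label{model}
M_n(i,j)=\frac{Y_{ij}}{S_{i,n}},\quad\text{where } S_{i,n}=\sum_{j=1}^nY_{ij}.
\end{equation}
If $S_{i,n}=0$, row $i$ is taken to be the uniform distribution $u=(1/n,\dots,1/n)$. Almost surely, for all large $n$, the directed graph of the positive weights is strongly connected, so $M_n$ has a unique invariant distribution $\pi_n$. When uniqueness fails, $\pi_n$ is any measurable choice. We write $\|\cdot\|$ for the $\ell^1$ norm, which is twice the total variation norm.

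If the weights were symmetric, $\pi_n(i)$ would be proportional to $S_{i,n}$. For (\ref{model}) there is no formula of this kind. Chafa\"{\i} \cite{Ch} proposed the study of $\pi_n$ for exponential weights, and Bordenave, Caputo and Chafa\"{\i} \cite{BCC12} asked whether
\begin{equation}\label{unif}
\|\pi_n-u\|\to0\quad\text{a.s.}
\end{equation}
when $EY^2<\infty$. In \cite{BCC14} they proved the continuous time analogue under a fourth moment condition. Calvert, den Hollander and Randall \cite{CHR} then established the following. \medskip

If $EY^2<\infty$, then (\ref{unif}) holds. If $EY^p<\infty$ for some $p>4$, then for arbitrary vertex weights $\theta_i>0$ the invariant distribution of the chain with jump rates $\theta_iY_{ij}$ is a.s.\ asymptotically proportional to $1/\theta_i$, in total variation. \medskip

They left open the problem of finding the conditions on $Y$ that are necessary for these two results. In particular, they asked whether (\ref{unif}) requires a second moment. We solve this problem for both results. For (\ref{unif}) the answer depends on the truncated mean
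\[
L(x)=E(Y\wedge x),\quad x>0.
\]

\begin{theorem}\label{main}
The following are equivalent:

\noindent(i) $L$ is slowly varying at infinity;

\noindent(ii) $\|\pi_n-u\|\to0$ in probability;

\noindent(iii) $\|\pi_n-u\|\to0$ almost surely.
\end{theorem}

Condition (i) is the classical criterion for the relative stability of $S_{1,n}$. It holds whenever $EY<\infty$, and also, for example, when $P\{Y>x\}\sim1/x$. So not even the first moment is needed. The second moment is instead the exact condition for uniformity entry by entry, and for the result with vertex weights. See Theorem \ref{second} below. \smallskip

The proof of (\ref{unif}) in \cite{CHR} bounds all entries of $M_n^2$ from below by $(1-o(1))/n$, using the fact that all row sums are asymptotically equal. This fact is lost when $EY^2=\infty$. We work instead with a multiple of $\pi_n$ whose coordinates are determinants. They are affine in each row, so their second moments can be computed exactly. Computations of this type were used for characteristic polynomials by Bordenave, Chafa\"{\i} and Garc\'{\i}a-Zelada \cite{BCG} and by Coste \cite{Co}.

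The same method describes $\pi_n$ when (\ref{unif}) fails. Here the closest work is by Bordenave, Caputo and Salez. In \cite{BCS19} they prove cutoff for sparse chains with exchangeable rows, including (\ref{model}) for tails of index $-\beta$ with $0<\beta<1$, and approximate $\pi_n$ by $uM_n^k$ with $k$ of order $\log n$. In \cite{BCS18} they describe the stationary probabilities of sparse random digraphs by a distributional fixed point equation. We borrow from these papers the use of $uM_n^k$ as a proxy for $\pi_n$, and the estimation of moments by annealed walks. \smallskip

Subsection 1.1 fixes the notation and subsection 1.2 states the remaining results. Section 2 contains the proofs, except for an estimate on column sums that is given in an appendix.

\subsection{Some notation}

Distributions on $[n]=\{1,\dots,n\}$ are row vectors, and $n\geq2$. We write $M\in\mathcal{E}_n$ if $M$ is a random $n\times n$ Markov matrix whose rows are i.i.d., each with a law that is invariant under permutations of the coordinates. The matrix (\ref{model}) belongs to $\mathcal{E}_n$. For $M\in\mathcal{E}_n$ set
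\begin{equation}\label{delta}
\delta(M)=E\|uM-u\|=E\Big|\sum_{i=1}^nM(i,1)-1\Big|.
\end{equation}
This is the first absolute moment of a sum of i.i.d.\ centered variables.

Given $M_n\in\mathcal{E}_n$ with invariant distribution $\pi_n$, let $\psi_n$ be the empirical distribution of $n\pi_n(1),\dots,n\pi_n(n)$. We equip the laws on $[0,\infty)$ with the bounded Lipschitz metric $d$, which metrizes weak convergence. Let $\eta_n$ be the law on $[0,1]$ of a size-biased entry of a row, and let $c_n$ be its mean:
\[
\int f\,\mathrm{d}\eta_n=E\sum_{j=1}^nM_n(1,j)f(M_n(1,j)),\qquad c_n=E\sum_{j=1}^nM_n(1,j)^2.
\]

Next let $\eta$ be any law on $[0,1]$, and put $m_p=\int a^p\eta(\mathrm{d}a)$, $m_0=1$ and $c=m_1$. Let $\{a_r\}$ be the points of a Poisson process on $(0,1]$ with intensity $a^{-1}\eta(\mathrm{d}a)$. For a law $\zeta$ on $[0,\infty)$ with mean one and finite variance, let $T_\eta\zeta$ be the law of the randomly weighted sum
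\begin{equation}\label{smooth}
\eta(\{0\})+\sum_ra_rZ_r,
\end{equation}
where the $Z_r$ are i.i.d.\ with law $\zeta$ and independent of $\{a_r\}$. This law is infinitely divisible with mean one, and its $p$-th cumulant is $m_{p-1}EZ_1^p$ whenever $EZ_1^p<\infty$. For i.i.d.\ pairs $(Z_r,Z_r')$ with $EZ_r=EZ_r'$,
\[
E\Big(\sum_ra_r(Z_r-Z_r')\Big)^2=c\,E(Z_1-Z_1')^2 .
\]
Hence for $c<1$ the map $T_\eta$ is a strict contraction in the quadratic Wasserstein metric, as in R\"osler \cite{Ro}. We denote its unique fixed point by $\zeta_\eta$. The formula for the second cumulant gives
\begin{equation}\label{var}
\int x^2\zeta_\eta(\mathrm{d}x)=\frac1{1-c}.
\end{equation}

Finally, for $0\leq\beta<1$ we write $Y\in\mathcal{R}(\beta)$ if $P\{Y>x\}$ is regularly varying at infinity with index $-\beta$. We write $Y\in\mathcal{R}(1)$ if $L$ is slowly varying.

\subsection{Results}

We begin with the inequality behind Theorem \ref{main}. It assumes neither irreducibility nor any mixing property.

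\begin{theorem}\label{ineq}
There is an absolute constant $C$ such that for every $n$, every $M\in\mathcal{E}_n$ and every measurable choice $\pi$ of an invariant distribution of $M$,
\begin{equation}\label{two}
\tfrac12\,\delta(M)\leq E\|\pi-u\|\leq C\,\delta(M)
\end{equation}
and
\begin{equation}\label{onestep}
E\|\pi-uM\|^{1/2}\leq C\,\delta(M)^{3/4}.
\end{equation}
\end{theorem}

By (\ref{onestep}), $\|\pi-uM\|=O_P(\delta(M)^{3/2})$. Thus, to first order, $\pi$ is given by the column sums. For (\ref{model}) we get the exact rate of convergence in mean for every integrable $Y$.

\begin{corollary}\label{rate}
If $EY<\infty$, then as $n\to\infty$
\[
E\|\pi_n-u\|\asymp\frac1nE\Big(\sum_{i=1}^n(Y_{i1}\wedge n)^2\Big)^{1/2},
\]
with constants depending on the law of $Y$. This is of order $n^{-1/2}$ if and only if $EY^2<\infty$. It is of order $n^{1/\alpha-1}$ if $P\{Y>x\}\asymp x^{-\alpha}$ with $1<\alpha<2$.
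\end{corollary}

We turn to continuous time. Given a sequence $\theta=\{\theta_i\}$ of positive numbers, let $\pi_n^\theta$ be the invariant distribution of the chain on $[n]$ that jumps from $i$ to $j\neq i$ at rate $\theta_iY_{ij}$. Let $\nu_n^\theta$ be the distribution on $[n]$ proportional to $1/\theta_i$.

\begin{theorem}\label{second}
For the matrices (\ref{model}) the following are equivalent:

\noindent(i) $EY^2<\infty$;

\noindent(ii) $\max_{j\leq n}|n\pi_n(j)-1|\to0$ a.s.;

\noindent(iii) for every non-random sequence $\theta$, $\|\pi_n^\theta-\nu_n^\theta\|\to0$ a.s.

\noindent Under these conditions
\begin{equation}\label{alltheta}
\sup_\theta\max_{j\leq n}\big|\pi_n^\theta(j)/\nu_n^\theta(j)-1\big|\to0\quad\text{a.s.},
\end{equation}
and the same holds with $\nu_n^\theta$ replaced by the distribution proportional to the reciprocal exit rates.
\end{theorem}

So the moment of order $p>4$ in \cite{CHR} can be lowered to order $2$, and no further. Under their stronger assumption the authors of \cite{CHR} also obtain an almost sure rate, which Theorem \ref{second} does not give. \smallskip

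The next theorem concerns the shape of $\pi_n$ along subsequences. Since $[0,1]$ is compact, every subsequence has a further subsequence to which its hypothesis applies.

\begin{theorem}\label{subseq}
Let $M_n\in\mathcal{E}_n$, and assume that $\eta_{n'}\to\eta$ weakly along a subsequence $\{n'\}$. Let $c$ be the mean of $\eta$.

\noindent(i) If $c<1$, then for every $\varepsilon>0$
\[
\liminf_{n'\to\infty}P\{d(\psi_{n'},\zeta_\eta)\leq\varepsilon\}\geq(1-c)/4.
\]
(ii) If $\eta(\{1\})=0$, then $\psi_{n'}\toP\zeta_\eta$.

\noindent(iii) If $c=1$, then $\psi_{n'}$ converges in probability to the point mass at $0$.
\end{theorem}

Recall that $Y$ is in the \textit{centered Feller class} if, for some norming constants tending to infinity, the normed sums $S_{1,n}$ are tight and have only non-degenerate subsequential limit laws.

\begin{corollary}\label{feller}
Let $M_n$ be given by (\ref{model}) with $Y$ in the centered Feller class. Then every subsequence has a further subsequence along which $\psi_n$ converges in probability to a non-random continuous law with mean one.
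\end{corollary}

For the full sequence there is a complete classification. For $0<\beta<1$ let $\zeta_\beta$ stand for $\zeta_\eta$, where $\eta$ is the $\mathrm{Beta}(1-\beta,\beta)$ law. It has mean $1$ and variance $(1-\beta)/\beta$. Let $\zeta_0$ and $\zeta_1$ be the point masses at $0$ and $1$.

\begin{theorem}\label{full}
For the matrices (\ref{model}), the random measures $\psi_n$ converge in distribution if and only if $Y\in\mathcal{R}(\beta)$ for some $0\leq\beta\leq1$. In this case
\[
\psi_n\toP\zeta_\beta\quad\text{and}\quad\|\pi_n-u\|\toP2\int(1-x)^+\zeta_\beta(\mathrm{d}x).
\]
\end{theorem}

\paragraph{Summary}

As the tail of $Y$ becomes heavier, $\pi_n$ passes through the following regimes. \smallskip

\noindent(i) If $EY^2<\infty$, it is a.s.\ asymptotically uniform entry by entry.

\noindent(ii) If $EY^2=\infty$ and $L$ is slowly varying, this fails, but it is still a.s.\ asymptotically uniform in total variation.

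\noindent(iii) If $Y\in\mathcal{R}(\beta)$ with $0<\beta<1$, its total variation distance from $u$ tends in probability to a constant in $(0,1)$.

\noindent(iv) If the tail is slowly varying, this distance tends in probability to $1$.

\noindent(v) In all remaining cases $\psi_n$ has no limit in distribution.

\section{Proofs}

We use the following known facts about self-normalized weights.

\begin{lemma}\label{known}
Let $M_n$ be given by (\ref{model}) and let $0\leq\beta\leq1$. Then $c_n\to1-\beta$ if and only if $Y\in\mathcal{R}(\beta)$. If this holds with $0<\beta<1$, then $\eta_n$ converges to the $\mathrm{Beta}(1-\beta,\beta)$ law.
\end{lemma}

For $\beta<1$ the equivalence is due to Fuchs, Joffe and Teugels \cite{FJT} and Mason and Zinn (Proposition 3 in \cite{MZ}). For $\beta=1$, note that $c_n\to0$ if and only if $\max_{j\leq n}Y_{1j}/S_{1,n}\to0$ in probability. By a theorem of Breiman \cite{Br} this is equivalent to the slow variation of $L$; see Sections 8.8 and 8.15 of \cite{BGT}. For $0<\beta<1$ the ranked row converges to the Poisson--Dirichlet law with parameters $(\beta,0)$ (Lemma 2.4 in \cite{BCC11}). A size-biased pick from this law has the stated beta distribution \cite{PY}. \smallskip

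For an $n\times n$ matrix $A$ with zero row sums, define scalars $D_k(A)$ and row vectors $t_k(A)$ by the polynomial expansions
\[
\det(I-zA)=\sum_{k\geq0}D_k(A)z^k,\qquad u\adj(I-zA)=\sum_{k\geq0}t_k(A)z^k .
\]
For small $z$ we have $\adj(I-zA)=\det(I-zA)\sum_kz^kA^k$, so
\begin{equation}\label{conv}
t_m(A)=\sum_{k=0}^mD_{m-k}(A)\,uA^k .
\end{equation}
In particular $t_0(A)=u$, and the coordinates of $t_m(A)$ add up to $D_m(A)$.

Let $J$ be the matrix with all entries $1/n$. Given $M\in\mathcal{E}_n$ we take $A=M-J$ and write
\[
D=\det(I-A),\qquad t=u\adj(I-A),\qquad\sigma^2=E\sum_jA(1,j)^2=c_n-\frac1n .
\]
Every invariant distribution $\pi$ satisfies $\pi(I-A)=u$. Multiplying by the adjugate gives
\begin{equation}\label{key}
t=D\pi .
\end{equation}

\begin{lemma}\label{moments}
Let $A$ and $B$ be bounded random $n\times n$ matrices with zero row sums. Assume that the pairs of rows $(A_i,B_i)$, $i\leq n$, are i.i.d., with a law invariant under simultaneous permutations of the coordinates. Put $s=E\sum_jA(1,j)B(1,j)$ and $\gamma_k=k!\binom{n-1}{k}(n-1)^{-k}\leq1$. Then for all $k\geq0$ and $j\in[n]$
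\begin{align}
E\,D_k(A)D_k(B)&=\gamma_ks^k,\label{mD}\\
n^2E\,t_k(A)(j)\,t_k(B)(j)&=(k+1)\gamma_ks^k,\label{mt}\\
E\|t_k(A)\|&\leq(2E\|A_1\|)^k.\label{m1}
\end{align}
\end{lemma}

\begin{proof}
The $j$-th coordinate of $nu\adj(I-zA)$ is the determinant of $I-zA$ with row $j$ replaced by ones. Subtract column $j$ from the other columns, expand along row $j$, and then expand in principal minors. This gives the second of the formulas
\begin{align*}
D_k(A)&=(-1)^k\sum_{|S|=k}\det\big(A(i,l)\big)_{i,l\in S},\\
nt_k(A)(j)&=(-1)^k\sum_{|S|=k,\ j\notin S}\det\big(A(i,l)-A(i,j)\big)_{i,l\in S},
\end{align*}
and the first is standard. The second sum consists of at most $n^k$ signed products of $k$ independent factors. Each factor has first absolute moment at most $2E\|A_1\|/n$, which proves (\ref{m1}).

By exchangeability and the zero row sums, all entries are centered and
\[
EA(i,l)B(i,m)=\frac{s}{n-1}\Big(\mathbf{1}\{l=m\}-\frac1n\Big).
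\]
Hence for $l,m\neq j$
\[
E\big(A(i,l)-A(i,j)\big)\big(B(i,m)-B(i,j)\big)=\frac{s}{n-1}\big(\mathbf{1}\{l=m\}+1\big).
\]
Restricted to $k$ indices, these two cross-covariance matrices have determinants $(1-k/n)(s/(n-1))^k$ and $(k+1)(s/(n-1))^k$.

A product of two minors with $S\neq S'$ has mean zero, since it is linear in a centered row that is independent of the other rows. For $S=S'$, the Leibniz expansion shows that the mean is $k!$ times the determinant of the cross-covariance matrix. There are $\binom nk$ sets $S$ in the first sum and $\binom{n-1}k$ in the second, and (\ref{mD}) and (\ref{mt}) follow.
\end{proof}

The next lemma is a simple form of the truncation estimates of Klass \cite{Kl}.

\begin{lemma}\label{trunc}
Let $\xi,\xi_1,\dots,\xi_n$ be i.i.d.\ and centered, and assume that $\tau=6E|\sum_i\xi_i|>0$. Then
\[
nE|\xi|\mathbf{1}\{|\xi|>\tau\}\leq\tau\quad\text{and}\quad nE\xi^2\mathbf{1}\{|\xi|\leq\tau\}\leq2\tau^2 .
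\]
\end{lemma}

\begin{proof}
Put $G=(\sum_i\xi_i^2)^{1/2}$. By symmetrization and Khintchine's inequality, $EG\leq2\sqrt2\,E|\sum_i\xi_i|\leq\tau/2$. Hence $P\{G\leq\tau\}\geq1/2$. Restricting to the disjoint events on which exactly one $|\xi_i|$ exceeds $\tau$, we get
\[
\tau/2\geq EG\geq nE|\xi|\mathbf{1}\{|\xi|>\tau\}\,P\{G\leq\tau\},
\]
which gives the first bound.

Let $v=n\tau^{-2}E\xi^2\mathbf{1}\{|\xi|\leq\tau\}$. Since $e^{-x^2}\geq1-x$ for $x\geq0$, and $e^{-x}\leq1-x/2$ on $[0,1]$,
\[
1/2\leq Ee^{-G^2/\tau^2}\leq\big(1-v/(2n)\big)^n\leq e^{-v/2}.
\]
Thus $v\leq2$.
\end{proof}

Apply the lemma to the first column of $A=M-J$, whose entries are bounded by $1$. Together with the Cauchy--Schwarz inequality this yields
\begin{equation}\label{sigma}
\delta(M)^2\leq\sigma^2\leq\tau+2\tau^2,\quad\text{where }\tau=6\delta(M).
\end{equation}
If $\delta(M)=0$, then $A=0$ a.s., so (\ref{sigma}) holds in this case too. \smallskip

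We shall use the following property of annealed walks. Run several conditionally independent chains with transition matrix $M\in\mathcal{E}_n$, one after another, and average over $M$. Suppose that at most $m<n$ steps have been made and that the current state is $v$. By exchangeability of row $v$, all states $j$ for which the edge $(v,j)$ is still unused are equally likely to come next. Therefore
\begin{equation}\label{anneal}
P\{\text{the next state is }j\mid\text{the past}\}\leq\frac1{n-m}\quad\text{if $(v,j)$ is unused.}
\end{equation}

\begin{lemma}\label{conc}
Let $M\in\mathcal{E}_n$, $K\geq1$ and $f=F(u,uM,\dots,uM^K)$, where
\[
|F(x_0,\dots,x_K)-F(y_0,\dots,y_K)|\leq\max_s\|x_s-y_s\|.
\]
Then $E(f-Ef)^4\leq CK^8/n^2$ with an absolute constant $C$.
\end{lemma}

\begin{proof}
Let $h_i$ be the probability, given $M$, that the chain started from $u$ visits $i$ before time $K$. We claim that
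\begin{equation}\label{hit}
Eh_i^4\leq(8K^2/n)^4 .
\end{equation}
We may assume $n\geq8K$. The left side is the annealed probability that four walks, with $K$ positions each, all visit $i$. When one of them starts, let $B$ consist of $i$ and the states visited by the earlier walks, so that $|B|\leq4K$. To visit $i$ the walk has to enter $B$. Its first entrance is either its initial position or a step along an unused edge. By (\ref{anneal}), the conditional probability that it enters $B$ is at most $K\cdot4K/(n-4K)\leq8K^2/n$. This proves (\ref{hit}).

Two chains whose matrices differ only in row $i$ can be coupled until they visit $i$. So resampling row $i$ changes $f$ by at most $2h_i$. Reveal the rows one at a time. By (\ref{hit}), each of the $n$ martingale differences of $f$ has $L^4$ norm at most $16K^2/n$. The lemma follows from Burkholder's inequality.
\end{proof}

In the next lemma and the two propositions after it, $M=M_n\in\mathcal{E}_n$, and all limits are taken along a subsequence on which $\eta_n\to\eta$. Put
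\[
H_k=n(uM^k)(1).
\]
Let $Z^{(k)}$ have the law obtained by applying $T_\eta$ to the point mass at $1$ a total of $k$ times.

\begin{lemma}\label{local}
For fixed $k$, $H_k$ converges to $Z^{(k)}$ in distribution, with all moments. For $k\geq1$,
\begin{equation}\label{incr}
E(H_k-H_{k-1})^2\to c^k
\end{equation}
and
\begin{equation}\label{trace}
E\tr M^k\to\sum_{\ell\mid k}(m_{k/\ell-1})^\ell .
\end{equation}
Moreover, $E\tr M^k\leq2k$ for all $n$ and all $k\geq1$.
\end{lemma}

\begin{proof}
Consider a product of entries of $M$ involving $e$ distinct edges, with multiplicities $p_1,\dots,p_e$. For distinct $j_1,\dots,j_r$, exchangeability gives
\[
EM(v,j_1)\cdots M(v,j_r)\leq\frac1{n(n-1)\cdots(n-r+1)}.
\]
So the mean of the product is $O(n^{-e})$. If no two of the edges start at the same vertex, the mean is exactly $n^{-e}\prod_r\int a^{p_r-1}\eta_n(\mathrm{d}a)$.

The variable $H_k$ is the total weight of the paths of length $k$ that end at $1$. Expand $EH_{k_1}\cdots H_{k_p}$, and group the $p$-tuples of paths into finitely many patterns, identifying tuples that differ by a relabeling of $\{2,\dots,n\}$. A pattern with $v$ vertices contains $(1+o(1))n^{v-1}$ tuples. Every vertex other than $1$ has an outgoing edge, so $e\geq v-1$. Only patterns with $e=v-1$ contribute to the limit. They are the trees directed towards $1$, and each contributes $\prod_rm_{p_r-1}$.

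For two paths, such a pattern is determined by the number of final edges that the paths share. Hence $EH_kH_l\to1+c+\dots+c^{k\wedge l}$, which implies (\ref{incr}).

For $p$ paths of equal length, group the paths according to their last edges. For $\mu_{k,p}=\lim EH_k^p$ this gives
\[
\mu_{0,p}=1,\qquad\mu_{k+1,p}=\sum_{\mathcal{P}}\prod_{B\in\mathcal{P}}m_{|B|-1}\,\mu_{k,|B|},
\]
where $\mathcal{P}$ runs over the partitions of $[p]$. This is the relation between moments and cumulants for (\ref{smooth}), so $\mu_{k,p}=E(Z^{(k)})^p$. For $s>0$ we have $\log Ee^{sZ^{(k+1)}}\leq s+Ee^{sZ^{(k)}}$. By induction $Z^{(k)}$ has all exponential moments, and the method of moments applies.

For the trace we count closed paths in the same way. A pattern with $v$ vertices now contains $(1+o(1))n^v$ paths and has $e\geq v$. Equality holds exactly when the path goes $k/\ell$ times around a cycle of some length $\ell$ dividing $k$. This gives (\ref{trace}).

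Finally, the first return of a walk to its starting point is along an unused edge. By (\ref{anneal}), $E\tr M^k\leq nk/(n-k)\leq2k$ for $k\leq n/2$. For larger $k$ use $\tr M^k\leq n$.
\end{proof}

\begin{proposition}\label{approx}
If $c<1$, then
\[
\lim_{K\to\infty}\limsup_nE\big(|D|\,\|\pi_n-uM^K\|\big)=0 .
\]
\end{proposition}

\begin{proof}
For a probability vector $x$ we have $xM=u+xA$. Hence $uM^K=\sum_{k\leq K}uA^k$. By (\ref{conv}) and (\ref{key}),
\[
D(\pi_n-uM^K)=\sum_{m>K}t_m(A)-\sum_{k=0}^K\Big(\sum_{j>K-k}D_j(A)\Big)uA^k .
\]
Lemma \ref{moments} gives $E\|t_m(A)\|\leq\sqrt{m+1}\,\sigma^m$ and $ED_j(A)^2\leq\sigma^{2j}$, and $\sigma^2\to c$. For $k\geq1$ we have $E\|uA^k\|^2\leq E(H_k-H_{k-1})^2\to c^k$. By the Cauchy--Schwarz inequality, the upper limit in $n$ is at most
\[
\sum_{m>K}\sqrt{m+1}\,c^{m/2}+\frac{(K+1)c^{(K+1)/2}}{1-\sqrt c},
\]
which tends to $0$ as $K\to\infty$.
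\end{proof}

To remove the factor $D$ we need to know that it is seldom small.

\begin{proposition}\label{nonzero}
If $\eta(\{1\})=0$, then $\lim_{\gamma\searrow0}\limsup_nP\{|D|\leq\gamma\}=0$.
\end{proposition}

\begin{proof}
Here $c<1$, so we can fix $\rho>1$ with $\rho^2c<1$. Let $F_n(z)=\det(I-zA)$. By (\ref{mD}), $E\sup_{|z|\leq\rho}|F_n(z)|\leq\sum_k(\rho\sigma)^k$, which is bounded for large $n$. By Montel's theorem $\{F_n\}$ is tight in the space of holomorphic functions on $\{|z|<\rho\}$. Since $D=F_n(1)$, it suffices to show that every subsequential limit $F$ satisfies $F(1)\neq0$ a.s.

The eigenvalues of $A$ are those of $M$, with one eigenvalue $1$ replaced by $0$. Thus $F_n$ has no zeros in the open unit disc. As $F(0)=1$, the same holds for $F$ by Hurwitz's theorem. For $0<z<1$,
\[
G_n(z):=\frac z{1-z}-\frac{zF_n'(z)}{F_n(z)}=\sum_{k\geq1}z^k\tr M^k\geq0 .
\]
Define $G$ from $F$ in the same way. Then $G\geq0$, and Fatou's lemma and Lemma \ref{local} give
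\[
EG(z)\leq\sum_{k\geq1}z^k\Big(1+\sum_{\ell\mid k,\ \ell<k}(m_{k/\ell-1})^\ell\Big).
\]
The terms of the inner sum are bounded by $c^\ell$, and $m_p\to\eta(\{1\})=0$ as $p\to\infty$. So the inner sum tends to $0$ as $k\to\infty$, and
\[
\limsup_{z\nearrow1}\,(1-z)EG(z)\leq1 .
\]
On the other hand $(1-z)G(z)\to1+r$, where $r\geq0$ is the order of vanishing of $F$ at $1$. A second application of Fatou's lemma gives $Er=0$.
\end{proof}

We now return to the matrices (\ref{model}). The next proposition is what leads from convergence in probability to almost sure convergence. It combines a two-step minorization, as in \cite{CHR}, with a proof that the chain quickly leaves the rows whose sums are too large.

\begin{proposition}\label{cesaro}
Assume that $L$ is slowly varying. Put $K=\lceil n^{1/10}\rceil$ and $\bar\pi_n=K^{-1}\sum_{s=0}^{K-1}uM_n^s$. Then $\|\pi_n-\bar\pi_n\|\to0$ a.s.
\end{proposition}

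\begin{proof}
Let $\varepsilon=1/40$ and $k=160$. Let $N$ run over the powers of $2$. We treat all $n\in[N,2N]$ at once. Call $i\leq2N$ \textit{heavy} if $S_{i,2N}>N^{1+\varepsilon}$, and \textit{light} otherwise. For large $N$ the probability $p$ of being heavy satisfies
\[
p\leq\frac{E(S_{1,2N}\wedge N^{1+\varepsilon})}{N^{1+\varepsilon}}\leq2N^{-\varepsilon}L(N^{1+\varepsilon})\leq\tfrac12N^{-\varepsilon/2}.
\]

Choose $a>0$ with $q=P\{Y\geq a\}>0$. By Hoeffding's inequality and the Borel--Cantelli lemma, a.s.\ for large $N$ every pair $l,j\leq2N$ admits at least $q^2N/2$ indices $m\leq N$ with $Y_{lm}\geq a$ and $Y_{mj}\geq a$. In particular all $S_{l,N}$ are positive. By Markov's inequality and the summability of $p$ over powers of $2$, a.s.\ for large $N$ there are at most $q^2N/4$ heavy states. Using only light intermediate states, we obtain
\begin{equation}\label{minor}
M_n^2(l,j)\geq\tfrac14a^2q^2N^{-1-2\varepsilon}\quad\text{for all light $l\leq n$ and all $j\leq n$.}
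\end{equation}

To handle the heavy states, put for $i,j\leq2N$
\[
W_{ij}=\frac{Y_{ij}}{S_{i,N\vee j}}\mathbf{1}\{i\text{ is heavy}\},\quad\text{with }0/0=0 .
\]
The rows of $W$ are independent. Being heavy is a symmetric property of $Y_{i1},\dots,Y_{i,N\vee j}$, so $EW_{ij}\leq p/N$. When all $S_{i,N}$ are positive, we have $M_n(i,j)\leq W_{ij}$ for heavy $i$, simultaneously for all $n\in[N,2N]$. Define
\[
\Phi_N=\sum_{i_0,\dots,i_k}W_{i_0i_1}\cdots W_{i_{k-1}i_k}+k\sum_{\ell=1}^k\sum_{i_1,\dots,i_\ell}W_{i_1i_2}\cdots W_{i_\ell i_1},
\]
where the indices in each sum are distinct. Each product involves distinct rows, so
\[
E\Phi_N\leq2N(2p)^k+k\sum_{\ell=1}^k(2p)^\ell\leq2N^{-1}+k^2N^{-\varepsilon/2}.
\]
Hence a.s.\ $\Phi_N\leq1/2$ for large $N$.

Suppose that a trajectory of the chain $M_n$ is in heavy states at the times $0,\dots,k-1$. Then either its first $k+1$ states are distinct, or at one of these $k$ times it starts to traverse a simple cycle of at most $k$ heavy states. From any initial state, the probability of such a trajectory is therefore at most $\Phi_N\leq1/2$. Together with (\ref{minor}) this shows that a.s., for large $n$, all entries of the Markov matrix $R=k^{-1}\sum_{s=0}^{k-1}M_n^{s+2}$ are at least
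\[
\frac{a^2q^2}{8k}N^{-1-2\varepsilon}\geq n^{-1-3\varepsilon}.
\]
Thus $\|xR\|\leq(1-n^{-3\varepsilon})\|x\|$ for every vector $x$ with zero sum.

Now $\pi_nR=\pi_n$. Also $\|\bar\pi_n-\bar\pi_nM_n\|\leq2/K$, so $\|\bar\pi_n-\bar\pi_nR\|\leq2(k+1)/K$. Taking $x=\bar\pi_n-\pi_n$ we conclude that
\[
\|\bar\pi_n-\pi_n\|\leq2(k+1)n^{3\varepsilon}/K\leq2(k+1)n^{-\varepsilon}.\qedhere
\]
\end{proof}

Our last lemma serves the necessity part of Theorem \ref{second}. The function $L(x)/x$ is continuous and non-increasing, and it goes from $P\{Y>0\}$ to $0$. So for large $n$ we can choose $b_n$ with $nL(b_n)/b_n=1/4$. Then
\begin{equation}\label{bn}
P\{S_{1,n}\geq b_n\}\leq E(S_{1,n}\wedge b_n)/b_n\leq1/4 .
\end{equation}
Put $p_n=P\{Y>4b_n\}$.

\begin{lemma}\label{series}
If $\sum_{n\text{ even}}(np_n\wedge1)<\infty$, then $EY^2<\infty$.
\end{lemma}

\begin{proof}
Let $g(y)=y/L(y)$ and $g(0)=0$. This function is non-decreasing, and $g(4b_n)\leq4g(b_n)=16n$. Hence $P\{g(Y)>16n\}\leq p_n$, and the assumption gives $Eg(Y)^2<\infty$.

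For $x>x_0>0$ we have $g(y)\geq(y\wedge x)/L(x)$, so
\[
Eg(Y)\mathbf{1}\{Y>x_0\}\geq\big(L(x)-x_0\big)/L(x).
\]
If $EY=\infty$, letting $x\to\infty$ shows that the left side is at least $1$ for every $x_0$. This contradicts $Eg(Y)<\infty$. So $EY<\infty$, and then $Y\leq g(Y)EY$ is square integrable.
\end{proof}

We can now prove the results of subsection 1.2. \smallskip

\noindent\textit{Proof of Theorem \ref{ineq}.}
The lower bound in (\ref{two}) follows from
\[
\|uM-u\|\leq\|(u-\pi)M\|+\|\pi-u\|\leq2\|\pi-u\|.
\]
For the upper bounds put $\tau=6\delta(M)$. We may assume $0<\tau\leq1/8$, since the distances are at most $2$, and they vanish if $\tau=0$.

Let $U$ be obtained from the matrix with entries $A(i,j)\mathbf{1}\{|A(i,j)|>\tau\}$ by subtracting from each row its average. Then $A-U$ is obtained in the same way from the remaining entries of $A$. Subtracting the average at most doubles the $\ell^1$ norm of a row and does not increase its $\ell^2$ norm. Let $|\cdot|$ and $\langle\cdot,\cdot\rangle$ denote the norm and inner product of the Hilbert space of square integrable random vectors in $\mathbb{R}^n$. By Lemma \ref{trunc} and (\ref{sigma}), the first rows satisfy
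\[
E\|U_1\|\leq2\tau,\qquad|A_1-U_1|^2\leq2\tau^2,\qquad|U_1|^2\leq\tau,\qquad|A_1|^2\leq2\tau .
\]

We estimate $t_k(U)$ in $L^1$ and $t_k(A)-t_k(U)$ in $L^2$. By (\ref{m1}), $E\|t_k(U)\|\leq(4\tau)^k$. Applying (\ref{mt}) to the pairs $(A,A)$, $(A,U)$ and $(U,U)$, we get for $k\geq1$
\begin{align*}
n^2E\big(t_k(A)(j)-t_k(U)(j)\big)^2&=(k+1)\gamma_k\big(|A_1|^{2k}-2\langle A_1,U_1\rangle^k+|U_1|^{2k}\big)\\
&=(k+1)\gamma_k\big|A_1^{\otimes k}-U_1^{\otimes k}\big|^2\\
&\leq(k+1)k^2\cdot2\tau^2(2\tau)^{k-1}.
\end{align*}
Here the tensor powers are taken in the Hilbert space, and the last step replaces one factor at a time. Therefore
\[
E\|t_k(A)\|\leq(4\tau)^k+k\sqrt{2(k+1)}\,\tau(2\tau)^{(k-1)/2}.
\]
Put $r=\sum_{k\geq2}t_k(A)$. Summing over $k$ we obtain, with an absolute constant $C'$,
\begin{equation}\label{tu}
E\|t-u\|\leq C'\tau\quad\text{and}\quad E\|r\|\leq C'\tau^{3/2}.
\end{equation}

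By (\ref{key}), $\|\pi-t\|=|1-D|$. The coordinates of $t-u$ add up to $D-1$, so $|1-D|\leq\|t-u\|$. Hence $\|\pi-u\|\leq2\|t-u\|$, and (\ref{two}) follows.

Let $\bar r$ be the sum of the coordinates of $r$. By (\ref{conv}), $t=u+uA+D_1(A)u+r$ and $D=1+D_1(A)+\bar r$. Thus $D(\pi-u)=uA+r-\bar ru$. Since $uM=u+uA$,
\[
\pi-uM=(1-D)(\pi-u)+r-\bar ru .
\]
So $\|\pi-uM\|\leq2\|t-u\|^2+2\|r\|$. Taking square roots and using (\ref{tu}) gives (\ref{onestep}).
\hfill$\Box\medskip$

Corollary \ref{rate} follows from (\ref{two}) and Proposition \ref{column} in the Appendix. \medskip

\noindent\textit{Proof of Theorem \ref{second}.}
Put $w_i=\pi_n(i)/S_{i,n}$. The equation $\pi_nM_n=\pi_n$ reads $w_j\sum_{l\neq j}Y_{jl}=\sum_{i\neq j}w_iY_{ij}$. So, when the graph of positive weights is strongly connected,
\begin{equation}\label{prop}
\pi_n^\theta(i)\text{ is proportional to }w_i/\theta_i .
\end{equation}

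\textit{(i) implies (ii), (iii) and (\ref{alltheta}).} We may assume $EY=1$. By Lemma 2 of Bai and Yin \cite{BY}, for an i.i.d.\ array with finite variance, the row averages of its $n\times n$ corner converge to the mean uniformly, almost surely. We apply this to the rows of $\{Y_{ij}\}$, and to the columns of $\{Y_{ij}\wedge b\}$ and $\{(Y_{ij}-b)^+\}$ for integer $b\geq1$. We also use (\ref{unif}), which is known in this case \cite{CHR}.

Let $x_j=n\pi_n(j)$ and $x^*=\max_jx_j$. Almost surely, uniformly in $j$,
\begin{gather*}
x_j=\frac{1+o(1)}n\sum_ix_iY_{ij},\\
\frac1n\sum_ix_i(Y_{ij}\wedge b)=\frac1n\sum_i(Y_{ij}\wedge b)+O(b\|\pi_n-u\|)=L(b)+o(1),\\
0\leq\frac1n\sum_ix_i(Y_{ij}-b)^+\leq\big(1-L(b)+o(1)\big)x^* .
\end{gather*}
Hence $\min_jx_j\geq L(b)-o(1)$ and $(L(b)-o(1))x^*\leq L(b)+o(1)$. Letting $b\to\infty$ gives (ii).

Now $n^2w_i\to1$ uniformly in $i$. By (\ref{prop}) this gives (\ref{alltheta}), and so (iii). Since $\max_{i\leq n}Y_{ii}=o(n)$ a.s., the exit rates $\theta_i(S_{i,n}-Y_{ii})$ equal $(1+o(1))n\theta_i$ uniformly. This proves the last assertion of the theorem. \smallskip

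For the converses we use L\'evy's conditional Borel--Cantelli lemma. If $\{\mathcal{G}_n\}$ is a filtration, each event $B_n$ is measurable with respect to the $\sigma$-field that follows $\mathcal{G}_n$, and a.s.\ only finitely many $B_n$ occur, then $\sum_nP\{B_n\mid\mathcal{G}_n\}<\infty$ a.s. Below $\kappa>0$ is an absolute constant. \smallskip

\textit{(ii) implies (i).} Let $C_n=\sum_{i\leq n}M_n(i,n)$. By (ii) and invariance, $C_n\to1$ a.s. So only finitely many of the events $B_n=\{|C_n-1|\geq1/8\}$ occur.

Let $\mathcal{G}_n$ be generated by all $Y_{ij}$ with $i,j\leq n$, except $Y_{1n},\dots,Y_{n-1,n}$. Choose $y_0>0$ with $P\{Y\leq y_0\}\geq1/2$. By (\ref{bn}) and Hoeffding's inequality, a.s.\ for large $n$ all the sums $S_{i,n-1}$, $i<n$, are at least $3y_0$, and at least $n/2$ of them are at most $b_n$. Given $\mathcal{G}_n$, the variable $C_n$ is then a constant plus the sum of the independent terms $g_i(Y_{in})$, $i<n$, where $g_i(y)=y/(S_{i,n-1}+y)$.

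Let $Y_i'$ be new independent copies of $Y$. If $S_{i,n-1}\leq b_n$, $Y_{in}>4b_n$ and $Y_i'\leq y_0$, then $g_i(Y_{in})-g_i(Y_i')\geq1/4$. By symmetrization and L\'evy's inequality for the largest term,
\begin{align*}
4P\{B_n\mid\mathcal{G}_n\}&\geq P\Big\{\max_{i<n}|g_i(Y_{in})-g_i(Y_i')|\geq1/4\ \Big|\ \mathcal{G}_n\Big\}\\
&\geq1-(1-p_n/2)^{n/2}\geq\kappa(np_n\wedge1).
\end{align*}
Lemma \ref{series} now gives (i). \smallskip

\textit{(iii) implies (i).} In this part $n$ is even. We choose the values $\theta_{n-1}=\theta_n$ recursively. The $w_i$ do not depend on $\theta$, and they are positive on the event of strong connectivity. By (\ref{prop}) we can take $\theta_n$ so small that $\nu_n^\theta([n-2])\leq1/n$, and that the event of strong connectivity together with $\pi_n^\theta([n-2])>1/n$ has probability at most $n^{-2}$. For this sequence $\theta$, (iii) implies that $w_n/w_{n-1}\to1$ a.s.

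Let $h(j)$ be the probability that the chain $M_n$ started at $j$ reaches $n$ before $n-1$, with $h(n)=1$ and $h(n-1)=0$. This function is harmonic on $[n-2]$, and it is measurable with respect to $\mathcal{G}_n=\sigma(Y_{ij}:i\leq n-2,\ j\leq n)$. The identity $\pi_n(M_nh-h)=0$ becomes
\[
w_{n-1}V_n=w_nV_n',\quad\text{where }V_n=\sum_{j\leq n}Y_{n-1,j}h(j),\quad V_n'=\sum_{j\leq n}Y_{nj}(1-h(j)).
\]
So only finitely many of the events $B_n=\{V_n>2V_n'\}\cup\{V_n'>2V_n\}$ occur.

Given $\mathcal{G}_n$, the variables $V_n$ and $V_n'$ are independent. One of the functions $h$ and $1-h$ is at least $1/2$ at $n/2$ or more points. Suppose it is $h$, the other case being symmetric. Then $V_n>2b_n$ as soon as $Y_{n-1,j}>4b_n$ at one of these points. Also $V_n'\leq b_n$ with conditional probability at least $3/4$, by (\ref{bn}). Hence
\[
P\{B_n\mid\mathcal{G}_n\}\geq\tfrac34\big(1-(1-p_n)^{n/2}\big)\geq\kappa(np_n\wedge1),
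\]
and Lemma \ref{series} again gives (i).
\hfill$\Box\medskip$

\noindent\textit{Proof of Theorem \ref{subseq}.}
We write $n$ for $n'$. Let $\psi_n^{(k)}$ be the empirical distribution of the coordinates of $nuM_n^k$. For a bounded $1$-Lipschitz function $f$, the variable $\int f\,\mathrm{d}\psi_n^{(k)}$ has mean $Ef(H_k)$, and Lemma \ref{conc} applies to it. By Lemma \ref{local}, $\psi_n^{(k)}$ therefore converges in probability to the law of $Z^{(k)}$.

Assume $c<1$. The law of $Z^{(k)}$ tends to $\zeta_\eta$ as $k\to\infty$, and $d(\psi_n,\psi_n^{(k)})\leq\|\pi_n-uM_n^k\|$. So Proposition \ref{approx} shows that for all $\varepsilon,\gamma>0$
\begin{equation}\label{onD}
P\{d(\psi_n,\zeta_\eta)>\varepsilon,\ |D|>\gamma\}\to0 .
\end{equation}
Together with Proposition \ref{nonzero} this proves (ii).

Principal minors of $A$ with different index sets are orthogonal, as in the proof of Lemma \ref{moments}. Hence $ED=1$ and, by (\ref{mD}), $ED^2\leq1/(1-\sigma^2)$. The Cauchy--Schwarz inequality gives
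\[
1/2\leq E\,D\mathbf{1}\{D>1/2\}\leq\big(ED^2\,P\{D>1/2\}\big)^{1/2}.
\]
Thus $P\{D>1/2\}\geq(1-\sigma^2)/4$, and (i) follows from (\ref{onD}).

Now assume $c=1$, so that $\eta$ is the point mass at $1$. Then $Z^{(k)}$ is the size of generation $k$ in a critical Poisson branching process, and $E(Z^{(k)}\wedge1)\to0$. We have to show that $\|\pi_n\wedge u\|=\int(x\wedge1)\,\mathrm{d}\psi_n$ tends to $0$ in mean. Passing to a further subsequence, we may assume that $a(K)=\lim E\|\pi_n\wedge Ku\|$ exists for every integer $K\geq1$. Let $a=\sup_Ka(K)\leq1$.

Put $v=uM_n^k$. Coordinatewise $(\pi_n\wedge Ku)M_n^k\leq\pi_n\wedge Kv$, and hence $\|\pi_n\wedge Ku\|\leq\|\pi_n\wedge Kv\|$. For $K'\geq K$ we also have
\begin{align*}
\pi_n\wedge Ku+\pi_n\wedge Kv&=\pi_n\wedge K(u\vee v)+\pi_n\wedge K(u\wedge v)\\
&\leq\pi_n\wedge K'u+(Kv-K'u)^++K(u\wedge v).
\end{align*}
Sum the coordinates, take expectations and use Lemma \ref{local}. This gives
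\[
2a(K)\leq a+E(KZ^{(k)}-K')^++KE(Z^{(k)}\wedge1).
\]
Letting $K'$, $k$ and $K$ tend to infinity, in this order, we get $2a\leq a$. So $a=0$, which proves (iii).
\hfill$\Box\medskip$

\noindent\textit{Proof of Corollary \ref{feller}.}
Pass to a subsequence along which the normed sums $S_{1,n}$ converge in distribution. By Theorem 3 and Proposition 1 of Kevei and Mason \cite{KM}, the limit has a density and is a non-negative infinitely divisible variable without drift. It is thus the sum of the points $\Delta_r$ of a Poisson process on $(0,\infty)$. The intensity of this process is infinite, since otherwise the sum would have an atom at $0$.

By the classical convergence criteria for triangular arrays, the normed weights converge as a point process to $\{\Delta_r\}$, jointly with their sum. Hence $\eta_n\to\eta$, where $a^{-1}\eta(\mathrm{d}a)$ is the mean measure of the points $\Delta_r/\sum_l\Delta_l$. This measure is infinite and has no atom at $1$. By Theorem \ref{subseq}(ii), $\psi_n\toP\zeta_\eta$. By (\ref{smooth}), $\zeta_\eta$ is infinitely divisible with an infinite L\'evy measure, so it is continuous (Theorem 27.4 in \cite{Sa}).
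\hfill$\Box\medskip$

\noindent\textit{Proof of Theorem \ref{full}.}
Let $Y\in\mathcal{R}(\beta)$. By Lemma \ref{known}, $\eta_n$ converges to the point mass at $0$ if $\beta=1$, to the beta law if $0<\beta<1$, and to the point mass at $1$ if $\beta=0$. Theorem \ref{subseq} gives $\psi_n\toP\zeta_\beta$. The second limit follows because $\|\pi_n-u\|=2\int(1-x)^+\mathrm{d}\psi_n$.

Conversely, assume that $\psi_n$ converges in distribution to a random law $\Psi$. When $S_{1,n}>0$, the first rows of $M_n$ and $M_{n+1}$ are at $\ell^1$ distance $2M_{n+1}(1,n+1)$. Therefore
\[
|c_{n+1}-c_n|\leq\frac4{n+1}+P\{Y=0\}^n\to0,
\]
and the limit points of $\{c_n\}$ form an interval.

For each limit point $c<1$ there is a subsequence along which $\eta_n$ converges to a law $\eta$ with mean $c$. By Theorem \ref{subseq}(i) and the portmanteau theorem for closed balls,
\[
P\{\Psi=\zeta_\eta\}\geq(1-c)/4>0 .
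\]
By (\ref{var}), different values of $c$ give different laws $\zeta_\eta$. The distribution of $\Psi$ has at most countably many atoms, so the interval is a single point. Thus $c_n\to1-\beta$ for some $\beta\in[0,1]$, and $Y\in\mathcal{R}(\beta)$ by Lemma \ref{known}.
\hfill$\Box\medskip$

It remains to prove the theorem stated at the outset. \smallskip

\noindent\textit{Proof of Theorem \ref{main}.}
Since $\|\pi_n-u\|\leq2$, Theorem \ref{ineq} shows that (ii) is equivalent to $\delta(M_n)\to0$. By (\ref{sigma}) this is equivalent to $c_n\to0$, and by Lemma \ref{known} to (i). Clearly (iii) implies (ii).

Assume (i) and (ii), and let $\bar\pi_n$ be as in Proposition \ref{cesaro}. That proposition and (ii) give $E\|\bar\pi_n-u\|\to0$. By Lemma \ref{conc} with $K=\lceil n^{1/10}\rceil$,
\[
E\big(\|\bar\pi_n-u\|-E\|\bar\pi_n-u\|\big)^4=O(n^{-6/5}).
\]
This is summable, so $\|\bar\pi_n-u\|\to0$ a.s. Another application of Proposition \ref{cesaro} gives (iii).
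\hfill$\Box$

\section{Appendix}

\begin{proposition}\label{column}
Let $M_n$ be given by (\ref{model}) with $EY<\infty$, and put $r_n=E(\sum_{i\leq n}(Y_{i1}\wedge n)^2)^{1/2}$. Then $\delta(M_n)\asymp r_n/n$. Moreover, $r_n\asymp\sqrt n$ if and only if $EY^2<\infty$, and $r_n\asymp n^{1/\alpha}$ if $P\{Y>x\}\asymp x^{-\alpha}$ with $1<\alpha<2$.
\end{proposition}

\begin{proof}
Let $\xi_i=M_n(i,1)$. By the Marcinkiewicz--Zygmund inequality and Jensen's inequality,
\[
\delta(M_n)\asymp E\Big(\sum_i(\xi_i-1/n)^2\Big)^{1/2}\geq n^{-1/2}E|n\xi_1-1| .
\]
As $n\xi_1\to Y_{11}/EY$ a.s.\ and $Y$ is non-degenerate, Fatou's lemma shows that the right side is at least a constant multiple of $n^{-1/2}$. Also $E(\sum_i\xi_i^2)^{1/2}\geq n^{-1/2}$. The two square roots differ by at most $n^{-1/2}$, so
\[
\delta(M_n)\asymp E\Big(\sum_i\xi_i^2\Big)^{1/2}.
\]

The sums $R_i=S_{i,n}-Y_{i1}$ are independent of the first column, and $\xi_i=Y_{i1}/(Y_{i1}+R_i)$ when $R_i>0$. By truncation and Hoeffding's inequality, all $R_i$ are at least $nEY/2$ outside an event of exponentially small probability. In that case $\xi_i$ is at most a constant multiple of $(Y_{i1}\wedge n)/n$. This gives the upper bound for $\delta(M_n)$.

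For the lower bound, let $I_i$ be the indicator of $\{0<R_i\leq2nEY\}$. Then $EI_i\geq1/2$ for large $n$, and $\xi_i$ is at least a constant multiple of $I_i(Y_{i1}\wedge n)/n$. Conditioning on the first column and using Jensen's inequality,
\[
E\Big(\sum_iI_i(Y_{i1}\wedge n)^2\Big)^{1/2}\geq r_n/2 .
\]

Next, $L(n)\leq r_n/\sqrt n\leq(EY^2)^{1/2}$. If $EY^2=\infty$, then $r_n/\sqrt n\to\infty$ by the law of large numbers and Fatou's lemma.

Finally, let $P\{Y>x\}\asymp x^{-\alpha}$ and put $b=n^{1/\alpha}\leq n$. The largest of the $Y_{i1}$ exceeds $b$ with probability bounded away from zero, so $r_n$ is at least a constant multiple of $b$. In the other direction,
\[
r_n\leq\big(nEY^2\mathbf{1}\{Y\leq b\}\big)^{1/2}+nEY\mathbf{1}\{Y>b\}=O(b).\qedhere
\]
\end{proof}

\end{document}
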